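\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Stability conditions and ordered exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newenvironment{pf}{\paragraph{{\sc Proof}}}{\qed\par\medskip}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\calS}{\mathcal S}
\newcommand{\calR}{\mathcal R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IH}{\mathbb H}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\n}{\mathfrak n}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
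\newcommand{\sst}{\operatorname{SS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\clockwise}{\prod^{\curvearrowright}}
\newcommand{\aand}{\qquad\text{and}\qquad}

\begin{document}

\begin{abstract}
Let $\A$ be the module category of a finite--dimensional complex algebra. Bridgeland and Toledano Laredo proved that Joyce's generating function for $\A$ is the residue of an isomonodromic family of irregular connections on $\IP^1$, whose Stokes factors count semistable modules. We give a short, elementary proof of their theorem. It rests on writing the Stokes multiplier as an ordered exponential along a single loop based at the irregular singularity.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

The purpose of this paper is to reprove the main theorem of Bridgeland and Toledano Laredo's \emph{Stability conditions and Stokes factors} \cite{BTL1} using only calculus in one variable and induction on a grading. We first recall the statement, then describe the argument and its relation to earlier work.

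\subsection{}

Let $\A$ be the category of finite--dimensional modules over a finite--dimensional $\IC$--algebra $R$. A stability condition $Z\in\Stab(\A)$ is a homomorphism $K(\A)\to\IC$ sending the classes of non--zero modules into the upper half--plane $\IH$. For each ray $\ell\subset\IH$, the semistable modules $M$ with $Z(M)\in\ell$, together with the zero module, have a characteristic function $\sst_\ell$. This lies in the completed Ringel--Hall algebra of $\A$, as does the function $1_\A$ which is identically equal to $1$. Joyce's elements $\epsilon_\alpha$, $\alpha\in K(\A)$, are the homogeneous components of
\[\epsilon=\sum_\ell\log\sst_\ell.\]
They jump as $Z$ varies. In \cite{Joyce}, Joyce found functions $F_n$ of $n$ complex variables which combine them into holomorphic functions of $Z$.

\subsection{}\label{th:intro}

Let $f=\sum f_\alpha$ be an element of the completed Ringel--Hall Lie algebra $\wh\n(\A)$, and form the connection
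\begin{equation}\label{eq:nabla}
\nabla=d-\left(\frac{Z}{t^2}+\frac{f}{t}\right)dt
\end{equation}
on $\IP^1$. Its Stokes data are defined in Section \ref{se:connections}. We shall prove the following result \cite[Theorems 1.9 and 6.6]{BTL1}.

\begin{thm}[Bridgeland--Toledano Laredo]\hfill
\begin{enumerate}
\item For $Z\in\Stab(\A)$, the following conditions are equivalent, and exactly one connection $\nabla_{\A,Z}$ of the form \eqref{eq:nabla} satisfies them.
\begin{enumerate}
\item Each Stokes ray $\ell$ has Stokes factor $\sst_\ell$.
\item The Stokes multipliers for the ray $\IR_{>0}$ are $S_+=1_\A$ and $S_-=1$.
\end{enumerate}
\item The residue of $\nabla_{\A,Z}$ is a Lie series
\begin{equation}\label{eq:series}
f_\alpha=\sum_{n\geq1}\ \sum_{\alpha_1+\cdots+\alpha_n=\alpha}
J_n(Z(\alpha_1),\ldots,Z(\alpha_n))\,\epsilon_{\alpha_1}*\cdots*\epsilon_{\alpha_n},
\end{equation}
where the $J_n$ are the universal coefficients of the inverse Stokes map. On $\IH^n$ they agree with Joyce's functions $F_n$, and are holomorphic away from the cuts $z_k/z_{k+1}\in\IR_{>0}$.
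\item The family $\nabla_{\A,Z}$ is isomonodromic. Each $f_\alpha$ is holomorphic on $\Stab(\A)$, and
\begin{equation}\label{eq:PDE}
df_\alpha=\sum_{\beta+\gamma=\alpha}[f_\beta,f_\gamma]\,d\log Z(\gamma).
\end{equation}
\end{enumerate}
\end{thm}

\subsection{}

The idea of the proof is the following. The gauge transformation $e^{Z/t}$ turns $\nabla$ into
\[d-\sum_\alpha e^{Z(\alpha)/t}f_\alpha\,\frac{dt}{t}.\]
Since every $Z(\alpha)$ lies in $\IH$, all the coefficients decay exponentially as $t\to0$ along the negative imaginary axis. The singular point itself may therefore be used as a base point. Let $T_Z(f)$ be the holonomy along a loop which leaves $0$ downwards, circles it once, and returns from below. This holonomy needs no regularisation, and it is the Stokes multiplier $S_+$. The residue theorem gives
\[T_Z(f)=1+2\pi i\,f+(\text{terms of higher order in }f),\]
so the equation $T_Z(f)=1_\A$ can be solved one degree at a time. The loop does not depend on $Z$, and no walls appear. The solution is thus holomorphic in $Z$, and differentiating the equation gives \eqref{eq:PDE}.

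On the other hand, Harder--Narasimhan filtrations express $1_\A$ as a second kind of exponential $\Pi_Z(\epsilon)$, in which the factors are ordered by phase. The series \eqref{eq:series} comes from comparing the two:
\[T_Z(f)=1_\A=\Pi_Z(\epsilon).\]

\subsection{}

The proof in \cite{BTL1} depends on the companion paper \cite{BTL2}. There, canonical solutions are constructed by Fourier--Laplace transform as in \cite{BJL2}, and the Stokes factors are computed from the regularised parallel transport of a Fuchsian connection. The results are carried from $GL_n$ to other groups by Tannaka duality, and the Stokes map is inverted by a sum over trees. Part (iii) then uses the isomonodromy theorem of Jimbo--Miwa--Ueno and Boalch \cite{JMU,Boalch}, and the integrability of \eqref{eq:PDE}.

Filippini, Garcia-Fernandez and Stoppa \cite{FGS} gave a second construction, with a Lie algebra of formal vector fields in place of $\wh\n(\A)$. Following Gaiotto--Moore--Neitzke \cite{GMN}, they build connections with two irregular singularities from sums of graph integrals, and recover \eqref{eq:nabla} as a scaling limit.

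None of these steps is needed below. What we quote is the bialgebra structure of the Hall algebra, the existence and uniqueness of Harder--Narasimhan filtrations, and the description of Lie polynomials as primitive elements. The results of \cite{Joyce} enter only in \ref{pr:Joyce}, in order to recognise his functions once everything else has been proved. The saving comes from the fact that the $Z(\alpha)$ lie in a half--plane. Accordingly, we do not reprove the results of \cite{BTL2} for general algebraic groups, and we study $J_n$ only on $\IH^n$, which is where \eqref{eq:series} evaluates it.

\subsection{}

The individual tools are classical. Triangular systems are solved by quadratures, and their invariants are studied in \cite{BJL1}. Our loop is Hankel's contour in the variable $1/t$. The expansion of a holonomy in iterated integrals, and the formula for its variation, belong to Chen's theory \cite{Chen}; the one--form used in \ref{pr:IMD} is a gauge transform of the usual extended connection of \cite{JMU,Boalch}. Lemma \ref{le:triangular} and the recursion \eqref{eq:J} are instances of \'Ecalle's calculus of symmetral and alternal moulds, in which a similar compositional inversion produces resurgence monomials \cite{Ecalle,Sauzin}. Factorisation by phase is taken from Reineke \cite{Reineke} and Kontsevich--Soibelman \cite{KS}. The definitions of Stokes data, and the standard argument for Proposition \ref{pr:canonical}(ii), follow \cite{Boalch,BTL1,BTL2}. Our contribution is to derive the whole theorem from the identity $S_+=T_Z(f)$.

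\subsection{}

The paper is organised as follows. Section \ref{se:exponentials} defines the two exponentials $\Pi_Z$ and $T_Z$. Section \ref{se:connections} constructs the Stokes data of $\nabla$ and shows that both exponentials compute $S_+$. In Section \ref{se:Stokes map} we invert the Stokes map and derive the isomonodromy equations. Section \ref{se:stability} applies these results to the Hall algebra.

\section{Ordered exponentials}\label{se:exponentials}

In this section we describe two ways of exponentiating an element of a graded algebra, and show that both are invertible.

\subsection{Graded algebras}

Let $K=\IZ^N$, $K_{\geq0}=\IZ_{\geq0}^N$ and $K_{>0}=K_{\geq0}\setminus\{0\}$. The \emph{degree} $|\alpha|$ of a class $\alpha\in K_{\geq0}$ is the sum of its coordinates. Sums over classes run over $K_{>0}$ unless otherwise stated.

By a \emph{graded algebra} we mean an associative $\IC$--algebra $C=\bigoplus_{\alpha\in K_{\geq0}}C_\alpha$ with $C_0=\IC$ and all $C_\alpha$ finite--dimensional. Put
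\[\wh C=\prod_{\alpha\in K_{\geq0}}C_\alpha\aand\wh C_+=\prod_{\alpha\in K_{>0}}C_\alpha.\]
Limits, bounds, derivatives and integrals in $\wh C$ are always taken one component at a time. Note that $C\otimes C$ is again a graded algebra, graded by total class.

A \emph{graded bialgebra} is a graded algebra with a bialgebra structure whose coproduct $\Delta$ preserves the grading. It has a Lie algebra of primitive elements and a group of grouplike elements,
\begin{align*}
\wh\n&=\{x\in\wh C_+:\Delta x=x\otimes1+1\otimes x\}=\prod_\alpha\n_\alpha,\\
\wh N&=\{S\in1+\wh C_+:\Delta S=S\otimes S\}.
\end{align*}

Throughout, $Z\colon K\to\IC$ is a homomorphism with $Z(K_{>0})\subset\IH$. Such homomorphisms form the complex manifold $\IH^N$.

\subsection{Triangular series}\label{le:triangular}

A sequence $A$ of functions $A_n\colon\IH^n\to\IC$, $n\geq1$, defines for every graded algebra a map $A_Z\colon\wh C_+\to\wh C_+$,
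\begin{equation}\label{eq:AZ}
A_Z(x)=\sum_{n\geq1}\ \sum_{\alpha_1,\ldots,\alpha_n}A_n(Z(\alpha_1),\ldots,Z(\alpha_n))\,x_{\alpha_1}\cdots x_{\alpha_n}.
\end{equation}
Each component of \eqref{eq:AZ} is a finite sum.

\begin{lemma}
Suppose that $A_1$ is a non--zero constant, and put $E(x)=1+A_Z(x)$.
\begin{enumerate}
\item The map $E\colon\wh C_+\to1+\wh C_+$ is bijective. If all the $A_n$ are holomorphic, then for fixed $S$ the element $E^{-1}(S)$ is holomorphic in $Z$.
\item If $C$ is a graded bialgebra and
\begin{equation}\label{eq:mult}
E(x\otimes1+1\otimes x)=E(x)\otimes E(x)\quad\text{for all }x\in\wh C_+,
\end{equation}
then $E(x)\in\wh N$ if and only if $x\in\wh\n$.
\end{enumerate}
\end{lemma}
\begin{pf}
(i) The component of class $\alpha$ of the equation $E(x)=S$ is
\[A_1x_\alpha=S_\alpha-\sum_{n\geq2}\ \sum_{\alpha_1+\cdots+\alpha_n=\alpha}A_n(Z(\alpha_1),\ldots,Z(\alpha_n))\,x_{\alpha_1}\cdots x_{\alpha_n}.\]
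Every $\alpha_j$ on the right has smaller degree than $\alpha$, so both claims follow by induction.

(ii) Since $\Delta$ is a graded algebra homomorphism, $\Delta E(x)=E(\Delta x)$. Thus $E(x)$ is grouplike exactly when $E(\Delta x)=E(x\otimes1+1\otimes x)$. Now apply (i) to $C\otimes C$.
\end{pf}

For $A_n=1/n!$ this recovers the bijection $\exp\colon\wh\n\to\wh N$.

\subsection{Ordering by phase}\label{ss:phase}

A \emph{ray} is a subset $\IR_{>0}z\subset\IC^*$. Given $x\in\wh C_+$ and a ray $\ell$, write $x_\ell=\sum_{Z(\alpha)\in\ell}x_\alpha$, and set
\[\Pi_Z(x)=\clockwise_{\ell\subset\IH}\exp(x_\ell),\]
with $\arg\ell$ decreasing from left to right. Up to any given degree, only finitely many factors differ from $1$.

Expanding the product gives $\Pi_Z=1+P_Z$, where $P_n(z_1,\ldots,z_n)$ vanishes unless $\arg z_1\geq\cdots\geq\arg z_n$. In that case it equals $1/(p_1!\cdots p_k!)$, where $p_1,\ldots,p_k$ are the lengths of the runs of equal arguments. In particular $P_1=1$, and $P_n$ is locally constant away from the \emph{cuts} $z_j/z_{j+1}\in\IR_{>0}$.

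\subsection{Ordering along a loop}\label{ss:loop}

Fix a smooth path $c\colon[0,1]\to\IC$ such that $c(s)=-is$ near $s=0$ and $c(s)=-i(1-s)$ near $s=1$. For $0<s<1$ we require that $c(s)\neq0$, and that $\arg c(s)$ run monotonically from $-\pi/2$ to $3\pi/2$. For $z\in\IH$ put
\[\omega_z(s)=e^{z/c(s)}\,\frac{c'(s)}{c(s)}.\]
Near $s=0$ we have $|e^{z/c(s)}|=e^{-\Im(z)/s}$, and similarly near $s=1$. Hence $e^{z/c}$ and $\omega_z$ extend by zero to smooth functions on $\IH\times[0,1]$, holomorphic in $z$. Moreover
\begin{equation}\label{eq:residue}
\int_0^1\omega_z(s)\,ds=\int_ce^{z/t}\,\frac{dt}{t}=2\pi i,
\end{equation}
because the two ends of $c$ cancel, leaving a closed curve which winds once around the origin.

For $x\in\wh C_+$, integrating one degree at a time shows that the problem
\begin{equation}\label{eq:W}
W'=aW,\qquad W(0)=1,\qquad\text{where}\quad a(s)=\sum_\alpha\omega_{Z(\alpha)}(s)\,x_\alpha,
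\end{equation}
has a unique solution $W\colon[0,1]\to1+\wh C_+$. We define
\[T_Z(x)=W(1).\]
The integration gives $T_Z=1+I_Z$, with
\[I_n(z_1,\ldots,z_n)=\int_{1\geq s_1\geq\cdots\geq s_n\geq0}\omega_{z_1}(s_1)\cdots\omega_{z_n}(s_n)\,ds_1\cdots ds_n.\]
These functions are holomorphic on all of $\IH^n$, and $I_1=2\pi i$.

\subsection{Invertibility}\label{pr:bijective}

\begin{prop}
The maps $\Pi_Z,T_Z\colon\wh C_+\to1+\wh C_+$ are bijective, and $T_Z^{-1}(S)$ is holomorphic in $Z$ for fixed $S$. If $C$ is a graded bialgebra, both maps restrict to bijections $\wh\n\to\wh N$.
\end{prop}
\begin{pf}
By Lemma \ref{le:triangular}, only \eqref{eq:mult} needs checking. For $\Pi_Z$ it holds factor by factor. For $T_Z$ it holds because $W\otimes W$ solves \eqref{eq:W} for the element $x\otimes1+1\otimes x$.
\end{pf}

\section{Irregular connections and their Stokes data}\label{se:connections}

In this section and the next, $C$ is any graded bialgebra. We construct the Stokes data of \eqref{eq:nabla} directly, and then compute the multiplier $S_+$ in two ways.

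\subsection{The connection $\nabla$}

The torus $H=\Hom(K,\IC^*)$ acts on $\wh N$ through the grading. The group $\wh B=H\ltimes\wh N$ has Lie algebra $\Hom(K,\IC)\ltimes\wh\n$, with $[Z,x_\alpha]=Z(\alpha)x_\alpha$. Thus conjugation by $e^{Z/t}\in H$ multiplies components of class $\alpha$ by $e^{Z(\alpha)/t}$. Fix $f\in\wh\n$, and let $\nabla$ be the connection \eqref{eq:nabla} on the trivial $\wh B$--bundle over $\IP^1$.

A class $\alpha$ is a \emph{root} if $\n_\alpha\neq0$, and $\IR_{>0}Z(\alpha)$ is then a \emph{Stokes ray}. All other rays are \emph{admissible}. There are at most countably many Stokes rays, and they lie in $\IH$. Write $\IH_r$ for the open half--plane bisected by a ray $r$.

\begin{defn}
A \emph{canonical solution} for an admissible ray $r$ is a holomorphic map $Y_r\colon\IH_r\to\wh B$ satisfying
\[\frac{dY_r}{dt}=\left(\frac Z{t^2}+\frac ft\right)Y_r\aand Y_r\,e^{Z/t}\to1\ \text{ as }t\to0\text{ in }\IH_r.\]
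\end{defn}

\subsection{A scalar equation}\label{le:scalar}

\begin{lemma}
Let $r$ be a ray and $z\in\IC^*\setminus r$. Let $g$ be a holomorphic function on $\IH_r$ which is bounded near $0$. Then the equation
\[t\,\frac{d\xi}{dt}-\frac zt\,\xi=g\]
has a holomorphic solution on $\IH_r$ which tends to $0$ as $t\to0$.
\end{lemma}
\begin{pf}
Let $\rho\in r$ have modulus $1$. The variable $u=1/t$ ranges over the half--plane $\Re(\rho u)>0$. The equation becomes $d\xi/du+z\xi=-h$, where $h(u)=g(1/u)/u$ is $O(1/|u|)$ as $u\to\infty$. Since $z\notin\IR_{\geq0}\rho$, there is a $v$ of modulus $1$ with $\Re(\rho v)>0>\Re(zv)$. Put
\[\xi=\int_0^\infty e^{zvs}\,h(u+vs)\,v\,ds.\]
The integral converges locally uniformly in $u$, and an integration by parts shows that it solves the equation. As $|u+vs|\geq s\Re(\rho v)$, we have
\[|u|\leq|u+vs|+s\leq\Big(1+\frac1{\Re(\rho v)}\Big)|u+vs|.\]
Hence $\xi=O(1/|u|)$ as $u\to\infty$ in the half--plane.
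\end{pf}

\subsection{Canonical solutions}\label{pr:canonical}

For rays $r_1\neq-r_2$, let $\Sigma(r_1,r_2)\subset\IC^*$ be the closed convex sector which they bound.

\begin{prop}\hfill
\begin{enumerate}
\item Every admissible ray has a unique canonical solution.
\item If $r_1\neq-r_2$ are admissible, then $Y_{r_2}=Y_{r_1}S(r_1,r_2)$ on $\IH_{r_1}\cap\IH_{r_2}$ for a constant $S(r_1,r_2)\in\wh N$, and
\[\log S(r_1,r_2)\in\prod_{Z(\alpha)\in\Sigma(r_1,r_2)}\n_\alpha.\]
\end{enumerate}
\end{prop}
\begin{pf}
We look for a solution $Y_r=e^\xi e^{-Z/t}$, with $\xi\colon\IH_r\to\wh\n$. In terms of the derivation $D=t\frac d{dt}-\frac1t\ad Z$, the differential equation reads $D(e^\xi)e^{-\xi}=f$. By the formula for the derivative of an exponential, this is
\begin{equation}\label{eq:xi}
D\xi=f-\sum_{k\geq1}\frac{(\ad\xi)^k}{(k+1)!}\,D\xi.
\end{equation}
Suppose that the components $\xi_\beta$ with $|\beta|<|\alpha|$ have been found, with $\xi_\beta\to0$ and $D\xi_\beta$ bounded as $t\to0$. They determine the component of class $\alpha$ on the right of \eqref{eq:xi}, which takes values in $\n_\alpha$ and is bounded near $0$. If $\n_\alpha=0$, take $\xi_\alpha=0$. Otherwise $Z(\alpha)\notin r$, and Lemma \ref{le:scalar}, applied in a basis of $\n_\alpha$, provides $\xi_\alpha$ with the same two properties. This proves existence.

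Next let $Y_{r_1},Y_{r_2}$ be any canonical solutions. Then $S=Y_{r_1}^{-1}Y_{r_2}$ is constant, and
\[e^{-Z/t}Se^{Z/t}=(Y_{r_1}e^{Z/t})^{-1}(Y_{r_2}e^{Z/t})\to1\quad\text{as }t\to0\text{ in }\IH_{r_1}\cap\IH_{r_2}.\]
The image of $S$ in $H$ is therefore trivial. So $S=\exp(y)$ with $y\in\wh\n$, and $e^{-Z(\alpha)/t}y_\alpha\to0$ for all $\alpha$. If $y_\alpha\neq0$, letting $t\to0$ radially shows that $\Re(Z(\alpha)/t)>0$ throughout $\IH_{r_1}\cap\IH_{r_2}$. By duality of convex cones, $Z(\alpha)\in\Sigma(r_1,r_2)$. This proves (ii). When $r_1=r_2$ the sector contains no Stokes ray, so $S=1$, which gives uniqueness.
\end{pf}

\subsection{Stokes factors}\label{ss:factors}

The \emph{Stokes factor} $S_\ell$ of a Stokes ray $\ell$ is the limit of $S(r_1,r_2)$ as admissible rays $r_1,r_2$ approach $\ell$ with $\arg r_1>\arg\ell>\arg r_2$.

To see that the limit exists, fix $d\geq1$ and write $\equiv$ for equality in degrees at most $d$. The roots of degree at most $d$ give a finite set $\calR_d$ of Stokes rays. By Proposition \ref{pr:canonical}, $S(r_1,r_2)\equiv1$ if $\Sigma(r_1,r_2)$ contains none of them. Also
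\[S(r_1,r_3)=S(r_1,r_2)\,S(r_2,r_3)\quad\text{for admissible }r_2\subset\Sigma(r_1,r_3).\]
Hence, in degrees at most $d$, the element $S(r_1,r_2)$ is the same for all sectors which contain $\ell$ and no other ray of $\calR_d$. So $S_\ell$ exists, and $S_\ell\equiv S(r_1,r_2)$ for any such sector.

By Proposition \ref{pr:canonical} again, $\log S_\ell\in\prod_{Z(\alpha)\in\ell}\n_\alpha$. The \emph{Stokes map} $\calS\colon\wh\n\to\wh\n$ is defined by
\[\calS(f)=\sum_\ell\log S_\ell,\qquad\text{so that}\qquad S_\ell=\exp(\calS(f)_\ell).\]

\subsection{Stokes multipliers}\label{th:multiplier}

Let $r=\IR_{>0}$. The continuations of $Y_r$ to $\IH_{-r}$ through the upper and the lower half--plane have the form $Y_{-r}S_+$ and $Y_{-r}S_-$ respectively. The constants $S_\pm$ are the \emph{Stokes multipliers} for $r$. The next result is the heart of the proof.

\begin{thm}
One has $S_-=1$ and
\begin{equation}\label{eq:key}
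\Pi_Z(\calS(f))=S_+=T_Z(f).
\end{equation}
\end{thm}
\begin{pf}
Let $Y$ be the canonical solution for the ray $-i\IR_{>0}$, which is defined on the lower half--plane. All Stokes rays lie in $\IH$, so by Proposition \ref{pr:canonical} it agrees with $Y_r$ and with $Y_{-r}$ on the overlaps of their domains. Thus $S_-=1$.

Fix $d$, and cut $\IH$ into sectors of angle less than $\pi$ by admissible rays $-r=r_0,r_1,\ldots,r_m=r$, in clockwise order, so that each sector contains at most one ray of $\calR_d$. By \ref{ss:factors},
\[S_+=S(r_0,r_1)\cdots S(r_{m-1},r_m)\equiv\clockwise_{\ell\in\calR_d}S_\ell\equiv\Pi_Z(\calS(f)).\]
Since $d$ is arbitrary, the first equality follows.

For the second, note that $V=e^{Z/t}Y$ takes values in $\wh N$ and satisfies
\[\frac{dV}{dt}=\frac1t\Big(\sum_\alpha e^{Z(\alpha)/t}f_\alpha\Big)V.\]
Its components are $V_\alpha=e^{Z(\alpha)/t}(Ye^{Z/t})_\alpha$, so $V\to1$ as $t\to0$ along $-i\IR_{>0}$. The continuation of $V$ along $c$ is therefore the solution $W$ of \eqref{eq:W} with $x=f$. Along $c$, the solution $Y$ continues first to $Y_r$, then to $Y_{-r}S_+$, and finally to $YS_+$. Hence $W(s)=V(c(s))S_+$ for $s$ close to $1$, and $W(1)=S_+$.
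\end{pf}

\section{The Stokes map and isomonodromy}\label{se:Stokes map}

We now draw two consequences from \eqref{eq:key}, first with $Z$ fixed and then with $Z$ varying.

\subsection{The functions $J_n$}\label{ss:J}

Define $J_n\colon\IH^n\to\IC$ by the equations
\begin{equation}\label{eq:J}
P_n(z_1,\ldots,z_n)=\sum_{k=1}^n\ \sum_{B_1,\ldots,B_k}I_k(w_1,\ldots,w_k)\prod_{j=1}^kJ_{n_j}(B_j).
\end{equation}
The inner sum is over the ways of cutting $(z_1,\ldots,z_n)$ into consecutive non--empty blocks $B_1,\ldots,B_k$, where $B_j$ has length $n_j$ and sum $w_j$. The term $k=1$ is $2\pi iJ_n(z_1,\ldots,z_n)$, and the other terms involve only $J_1,\ldots,J_{n-1}$. So \eqref{eq:J} is a recursion, starting from $J_1=1/2\pi i$. By induction, $J_n$ is holomorphic away from the cuts.

The right--hand side of \eqref{eq:J} is the coefficient obtained on substituting the series $J_Z$ into the series $I_Z$. Therefore
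\begin{equation}\label{eq:TJ}
T_Z\circ J_Z=\Pi_Z.
\end{equation}

\begin{example}
Since $\partial\omega_z/\partial z=-(e^{z/c})'/z$, integration by parts and \eqref{eq:residue} give $dI_2=2\pi i\,d\log(z_1/z_2)$. Also $I_2(z,z)=(2\pi i)^2/2$. With the principal logarithm, \eqref{eq:J} then yields
\[(2\pi i)^2J_2(z_1,z_2)=\log(z_2/z_1)+\pi i\,\sgn(\arg z_1-\arg z_2).\]
\end{example}

\subsection{Inverting the Stokes map}\label{th:inverse}

\begin{thm}\hfill
\begin{enumerate}
\item The Stokes map $\calS\colon\wh\n\to\wh\n$ is bijective, with inverse $J_Z$.
\item For $(z_1,\ldots,z_n)\in\IH^n$, the expression
\begin{equation}\label{eq:Lie}
\sum_{\sigma\in\Sym_n}J_n(z_{\sigma(1)},\ldots,z_{\sigma(n)})\,x_{\sigma(1)}\cdots x_{\sigma(n)}
\end{equation}
is a Lie polynomial in $x_1,\ldots,x_n$. Hence $J_Z(x)$ is a Lie series in the $x_\alpha$.
\item Let $J'$ be a sequence of functions such that $J'_Z$ is the Taylor series of $\calS^{-1}$ at $0$ for every $Z$, whenever $\wh B$ is finite--dimensional. Then $J_n'=J_n$ on $\IH^n$.
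\end{enumerate}
\end{thm}
\begin{pf}
(i) By \eqref{eq:key} and Proposition \ref{pr:bijective}, $\calS=\Pi_Z^{-1}\circ T_Z$ is a bijection of $\wh\n$. By \eqref{eq:TJ} its inverse is $J_Z$.

For the remaining parts take $K=\IZ^n$, with basis $e_1,\ldots,e_n$, and let $Z(e_k)=z_k$.

(ii) Let $C$ be the free algebra on primitive generators $x_k$ of class $e_k$. Then \eqref{eq:Lie} is the component of class $e_1+\cdots+e_n$ of $J_Z(x_1+\cdots+x_n)$, so it is primitive by (i). The primitive elements of a free algebra are the Lie polynomials \cite[Theorem 1.4]{Reutenauer}. The last claim follows by averaging \eqref{eq:AZ} over permutations of $\alpha_1,\ldots,\alpha_n$.

(iii) Let $C=U\n$, where $\n$ is the Lie algebra of strictly upper triangular matrices of size $n+1$, and the elementary matrix $E_{k,k+1}$ has class $e_k$. Put $x=\sum_kE_{k,k+1}$. The $(1,n+1)$ entry of $\calS^{-1}(\lambda x)$, for $\lambda\in\IC$, is $\lambda^nJ_n(z_1,\ldots,z_n)$ by (i). The same entry of $J'_Z(\lambda x)$ is $\lambda^nJ'_n(z_1,\ldots,z_n)$.
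\end{pf}

The functions called $J_n$ in \cite[Theorem 3.7]{BTL1} are introduced as the Taylor coefficients of $\calS^{-1}$ for all algebraic groups. By (iii), they restrict to ours on $\IH^n$.

\subsection{Varying $Z$}\label{pr:IMD}

Now let $f=f(Z)$ depend on $Z\in\IH^N$. A family of connections is called \emph{isomonodromic} if its Stokes multipliers are locally constant, for some local choice of ray $r$ with $\pm r$ admissible. Here the ray $\IR_{>0}$ is available for every $Z$.

\begin{prop}
Let $f\colon\IH^N\to\wh\n$ be holomorphic. Then $S_+=T_Z(f(Z))$ is constant if and only if $f$ satisfies \eqref{eq:PDE}.
\end{prop}
\begin{pf}
Let $d$ denote the differential in $Z$, and a prime the derivative in $s$. Take $a$ and $W$ as in \eqref{eq:W} with $x=f(Z)$, and introduce the one--forms
\begin{align*}
b(s)&=-\sum_\alpha e^{Z(\alpha)/c(s)}f_\alpha\,d\log Z(\alpha),\\
\Theta_\alpha&=df_\alpha-\sum_{\beta+\gamma=\alpha}[f_\beta,f_\gamma]\,d\log Z(\gamma).
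\end{align*}
We have $b'=\sum_\alpha f_\alpha\,d\omega_{Z(\alpha)}$ and $\omega_ze^{w/c}=\omega_{z+w}$. It follows that
\[da-b'+[a,b]=\sum_\alpha\omega_{Z(\alpha)}\Theta_\alpha.\]
On the other hand, $W'=aW$ gives
\[\big(W^{-1}(dW-bW)\big)'=W^{-1}\big(da-b'+[a,b]\big)W.\]
Integrate over $[0,1]$. Since $b(0)=b(1)=0$ and $W(0)=1$, the result is
\begin{equation}\label{eq:variation}
S_+^{-1}dS_+=\sum_\alpha\int_0^1\omega_{Z(\alpha)}\,W^{-1}\Theta_\alpha W\,ds.
\end{equation}
If every $\Theta_\alpha$ vanishes, $S_+$ is therefore constant. If not, choose $\alpha$ of least degree with $\Theta_\alpha\neq0$. By \eqref{eq:residue}, the component of class $\alpha$ of \eqref{eq:variation} is $2\pi i\,\Theta_\alpha$, so $S_+$ is not constant.
\end{pf}

\section{Hall algebras and stability conditions}\label{se:stability}

In this section we specialise to the Ringel--Hall algebra of $\A$ and prove Theorem \ref{th:intro}.

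\subsection{The Hall bialgebra}

The classes of the simple modules identify $K=K(\A)$ with $\IZ^N$, and $\Stab(\A)$ with $\IH^N$. We use the following construction \cite[Theorem 4.3 and the proof of Theorem 4.20]{Joyce1}, on which the statement of the theorem depends.

Constructible functions on the moduli stack of $R$--modules form an associative algebra, with
\[(g_1*\cdots*g_n)(M)=\int g_1(M_1/M_0)\cdots g_n(M_n/M_{n-1})\,d\chi.\]
The integral is taken with respect to the Euler characteristic, over the variety of filtrations $0=M_0\subset\cdots\subset M_n=M$ by submodules. The unit $1$ is the characteristic function of the zero module. Let $\kappa_\gamma$ be the characteristic function of the modules of class $\gamma$. The subalgebra $C(\A)$ generated by the $\kappa_\gamma$ is a graded bialgebra, with coproduct $\Delta(g)(M,M')=g(M\oplus M')$.

We write $\wh\n(\A)$ and $\wh N(\A)$ for its Lie algebra and group. The constant function $1_\A=1+\sum_\gamma\kappa_\gamma$ is visibly grouplike, and does not depend on $Z$.

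\subsection{Harder--Narasimhan filtrations}\label{pr:HN}

Let $Z\in\Stab(\A)$. A module $M\neq0$ is \emph{semistable} if $\arg Z(M')\leq\arg Z(M)$ for all submodules $M'\neq0$. Every non--zero module has exactly one filtration whose successive quotients are semistable with strictly decreasing $\arg Z$ (see for example \cite[Section 2]{Bridgeland}). Let $\delta_\gamma$ be the characteristic function of the semistable modules of class $\gamma$, so that $\sst_\ell=1+\sum_{Z(\gamma)\in\ell}\delta_\gamma$.

\begin{prop}
Each $\delta_\gamma$ lies in $C(\A)$. The element $\epsilon=\sum_\ell\log\sst_\ell$ satisfies $\Pi_Z(\epsilon)=1_\A$ and lies in $\wh\n(\A)$.
\end{prop}
\begin{pf}
Assume that $\delta_\beta\in C(\A)$ for $|\beta|<|\gamma|$. Let $\gamma=\gamma_1+\cdots+\gamma_n$, with $n\geq2$ and $\arg Z(\gamma_1)>\cdots>\arg Z(\gamma_n)$. By uniqueness, $\delta_{\gamma_1}*\cdots*\delta_{\gamma_n}$ is the characteristic function of the modules whose filtration has quotients of classes $\gamma_1,\ldots,\gamma_n$. Summing over all such decompositions gives Reineke's identity \cite{Reineke}
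\[\kappa_\gamma=\delta_\gamma+\sum\delta_{\gamma_1}*\cdots*\delta_{\gamma_n}.\]
Hence $\delta_\gamma\in C(\A)$. Taken together, these identities say that
\[1_\A=\clockwise_{\ell\subset\IH}\sst_\ell=\Pi_Z(\epsilon).\]
Since $1_\A$ is grouplike, $\epsilon$ is primitive by Proposition \ref{pr:bijective}.
\end{pf}

\subsection{The main theorem}\label{th:main}

We can now prove all of Theorem \ref{th:intro} except the comparison with $F_n$, which follows in \ref{pr:Joyce}.

\begin{thm}\hfill
\begin{enumerate}
\item Let $Z\in\Stab(\A)$. For a connection \eqref{eq:nabla}, each of the conditions {\rm(a)} and {\rm(b)} of Theorem \ref{th:intro} holds if and only if $f$ is the element
\[f(Z)=T_Z^{-1}(1_\A)\in\wh\n(\A).\]
\item This element is given by the Lie series \eqref{eq:series}, with the functions $J_n$ of \ref{ss:J}.
\item The resulting family of connections is isomonodromic. The function $f(Z)$ is holomorphic on $\Stab(\A)$ and satisfies \eqref{eq:PDE}.
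\end{enumerate}
\end{thm}
\begin{pf}
(i) Both $\calS(f)$ and $\epsilon$ lie in $\wh\n(\A)$, so their non--zero components are indexed by roots. Condition (a) therefore says that $\calS(f)=\epsilon$. Apply the injective map $\Pi_Z$. By Theorem \ref{th:multiplier} and Proposition \ref{pr:HN}, the condition becomes $S_+=1_\A$. This is (b), since $S_-=1$ always holds. As $S_+=T_Z(f)$, Proposition \ref{pr:bijective} shows that exactly one $f\in\wh\n(\A)$ satisfies it, namely $T_Z^{-1}(1_\A)$.

(ii) By Theorem \ref{th:inverse}, $f=\calS^{-1}(\epsilon)=J_Z(\epsilon)$, and this is a Lie series.

(iii) The multipliers $S_+=1_\A$ and $S_-=1$ do not depend on $Z$. The function $T_Z^{-1}(1_\A)$ is holomorphic by Proposition \ref{pr:bijective}, and so satisfies \eqref{eq:PDE} by Proposition \ref{pr:IMD}.
\end{pf}

\subsection{Joyce's functions}\label{pr:Joyce}

The functions $F_n\colon(\IC^*)^n\to\IC$ of \cite[Section 3]{Joyce} have the following properties.
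\begin{enumerate}
\item[(F1)] $F_1=1/2\pi i$.
\item[(F2)] $\sum_{\sigma\in\Sym_n}F_n(z_{\sigma(1)},\ldots,z_{\sigma(n)})=0$ for $n\geq2$.
\item[(F3)] If $R$ is the path algebra of a quiver without oriented cycles, then $F_Z(\epsilon)$ is holomorphic on $\Stab(\A)$ and satisfies \eqref{eq:PDE}.
\end{enumerate}
We have shown independently that the $J_n$ have these properties on $\IH^n$. Indeed, (F2) follows from \eqref{eq:Lie}, because a homogeneous Lie polynomial of degree at least two vanishes on commuting variables. The next statement therefore completes the proof of Theorem \ref{th:intro}.

\begin{prop}
Any functions $F_n$ satisfying {\rm(F1)--(F3)} agree with $J_n$ at every point of $\IH^n$, including the cuts.
\end{prop}
\begin{pf}
The case $n=1$ is (F1). Let $n\geq2$, and assume that $F_m=J_m$ on $\IH^m$ for $m<n$. Take for $R$ the algebra of upper triangular $n\times n$ matrices, which is the path algebra of a linear quiver. The module $U=\IC^n$ has only one composition series. Its successive quotients are the $n$ simple modules; call their classes $e_1,\ldots,e_n$, starting with the submodule. Put $z_k=Z(e_k)$ and $\alpha=e_1+\cdots+e_n$.

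Set $g=F_Z(\epsilon)$ and $f=J_Z(\epsilon)$. By the inductive hypothesis, $g_\beta=f_\beta$ for $|\beta|<n$. Both functions satisfy \eqref{eq:PDE}, so $g_\alpha-f_\alpha$ is constant on $\Stab(\A)=\IH^n$. Since $\epsilon_{e_k}=\kappa_{e_k}$, the inductive hypothesis also gives
\[g_\alpha-f_\alpha=\sum_{\sigma\in\Sym_n}(F_n-J_n)(z_{\sigma(1)},\ldots,z_{\sigma(n)})\,\kappa_{e_{\sigma(1)}}*\cdots*\kappa_{e_{\sigma(n)}}.\]
On evaluating at $U$ only the identity permutation contributes, and we obtain $(F_n-J_n)(z_1,\ldots,z_n)$. Thus $F_n-J_n$ is constant on $\IH^n$. Both $F_n$ and $J_n$ satisfy (F2), so the constant is zero.
\end{pf}

\end{document}
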